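\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mo}{<_M}
\newcommand{\imo}{<^*_M}
\newcommand{\Ult}{\textnormal{Ult}}
\newcommand{\cf}{\textnormal{cf}}
\newcommand{\id}{\textnormal{id}}

\begin{document}
\title{A Short Proof of the Linearity\\ of the Mitchell Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper gives an elementary proof of Goldberg's theorem on the Mitchell order on normal fine ultrafilters. The Mitchell order is defined by \(U_0\mo U_1\) if \(U_0\in\Ult(V,U_1)\). Mitchell \cite{Mitchell} introduced it and showed that it is linear on the normal ultrafilters of his inner models. Goldberg \cite{Linearity} derived this linearity from a single comparison principle, the {\it Ultrapower Axiom}, and extended it to supercompactness measures and huge measures.

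The general form of his theorem allows a change of underlying set. The {\it invariant Mitchell order} is defined by \(U_0\imo U_1\) if \(\Ult(V,U_1)\) contains an ultrafilter that is Rudin-Keisler equivalent to \(U_0\).

\begin{thm}[Ultrapower Axiom]\label{main}
If \(2^{<\lambda}=\lambda\), the nonprincipal normal fine ultrafilters on \(P(\lambda)\) are wellordered by \(\imo\).
\end{thm}

The principal ultrafilter at \(\lambda\) belongs to its own ultrapower, so it has to be left out, as it tacitly is in \cite{Linearity}. In the two cases of most interest, no change of underlying set is needed.

\begin{thm}[Ultrapower Axiom]\label{literal}
If \(\lambda\) is uncountable and \(2^{<\lambda}=\lambda\), each of the following sets is wellordered by \(\mo\).
\begin{enumerate}[(1)]
\item The normal fine \(\kappa\)-complete ultrafilters on \(P_\kappa(\lambda)\), for any fixed uncountable cardinal \(\kappa\leq\lambda\).
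\item The normal fine ultrafilters on \(P_\lambda(\lambda)\), provided that \(\lambda\) is regular.
\end{enumerate}
\end{thm}

The earlier proofs known to us are those of \cite{Linearity} and \cite[Chapter 4]{Book}. Both show that the Mitchell order is linear on Dodd solid (or Dodd sound) ultrafilters, and then that each normal fine ultrafilter is equivalent to one of these. The second step requires recovering \(j[\lambda]\) from a suitable ordinal, where \(j\) is the ultrapower embedding. For regular \(\lambda\), Solovay's lemma \cite{Solovay} does this. The singular case is the main difficulty. In \cite{Linearity}, the ordinal is identified as a successor cardinal of an extender ultrapower, a scale is obtained from Solovay's theorem on the Singular Cardinals Hypothesis, and \(j[\lambda]\) is read off from an exact upper bound of part of that scale. The treatment in \cite[Section 4.4]{Book} also rests on scales.

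Our proof does not look for this ordinal. The comparison argument needs only a relation on \(P(\lambda)\) under which any two distinct sets are comparable. The relation need not be wellfounded, transitive, or even antisymmetric. At a singular cardinal of uncountable cofinality, we can therefore compare two sets by comparing stationarily many of their initial segments. One application of Fodor's lemma shows that this relation has the property we need. Generators, extender ultrapowers, Dodd solidity, scales and the Singular Cardinals Hypothesis all drop out. Beyond textbook facts we quote only Kunen's inconsistency theorem, and only for wellfoundedness. We do not reprove Goldberg's structural results on the singular case, which are of independent interest but are not needed for Theorems \ref{main} and \ref{literal}.

Several ingredients are borrowed. Lemma \ref{compare} is Goldberg's comparison argument, stated for a more general relation, and Lemma \ref{compute} is an elementary version of an extender computation in \cite{Linearity}. Passing from a cardinal of countable cofinality to its successor is a standard device. The pressing down argument is modeled on Baumgartner and Prikry's proof \cite{BP} of Silver's theorem on singular cardinals. What we believe to be new is the relation of Theorem \ref{singular} and its use in place of an ordinal seed.

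Section 2 contains the one application of the Ultrapower Axiom. Section 3 isolates the property of a relation that yields Mitchell comparability, and Section 4 constructs such relations in ZFC. Section 5 proves wellfoundedness and deduces the two theorems.

\section{Comparison}
Throughout, \(j:V\to M\) denotes an ultrapower embedding by a countably complete ultrafilter, with \(M\) transitive. We often use the following observation: if \(j\restriction Y\in M\), then \(P(Y)\subseteq M\), since \(X=\{x\in Y: j(x)\in j(X)\}\) for each \(X\subseteq Y\).

We also use the standard facts about a normal fine ultrafilter \(\mathcal U\) on \(P(\lambda)\). It is countably complete, \([\id]_{\mathcal U}=j_{\mathcal U}[\lambda]\), and \(\Ult(V,\mathcal U)\) is closed under \(\lambda\)-sequences. If \(\mathcal U\) is nonprincipal, the critical point of \(j_{\mathcal U}\) is at most \(\lambda\). We may therefore assume that \(\lambda\) is an uncountable cardinal.

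\begin{defn}[Ultrapower Axiom]
For any two ultrapower embeddings \(j_0:V\to M_0\) and \(j_1:V\to M_1\), there are \(k_0:M_0\to N\) and \(k_1:M_1\to N\) such that \(k_0\circ j_0=k_1\circ j_1\) and each \(k_n\) is the ultrapower of \(M_n\) by a countably complete ultrafilter of \(M_n\).
\end{defn}

The ultrafilter giving \(k_n\) is required to belong to \(M_n\). Thus \(N\subseteq M_n\) and \(k_n\) is definable over \(M_n\).

\begin{defn}
A binary relation \(\prec\) on a set \(I\) is {\it total} if \(a\prec b\) or \(b\prec a\) whenever \(a,b\in I\) are distinct. Given \(j:V\to M\) and \(a\in j(I)\), a {\it predecessor} of \(a\) is a point \(b\in j(I)\) such that \(b\mathrel{j(\prec)}a\).
\end{defn}

\begin{lma}[Ultrapower Axiom]\label{compare}
Let \(U_0\) and \(U_1\) be distinct countably complete ultrafilters on \(I\), and let \(\prec\) be a total relation on \(I\). After possibly exchanging \(U_0\) and \(U_1\), the following holds. Let \(j_1:V\to M_1\) be the ultrapower by \(U_1\), and let \(Z\) be the set of predecessors of \([\id]_{U_1}\). Then there is an ultrafilter \(W\in M_1\) on \(Z\), in the sense of \(M_1\), such that for all \(X\subseteq I\),
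\[X\in U_0\iff j_1(X)\cap Z\in W.\]
\begin{proof}
Let \(j_n\) be the ultrapower by \(U_n\), and take \(k_0,k_1\) as in the Ultrapower Axiom. Put \(i=k_0\circ j_0=k_1\circ j_1\) and \(a_n=k_n([\id]_{U_n})\). Then \(X\in U_n\) if and only if \(a_n\in i(X)\), so \(a_0\neq a_1\). Since \(i(\prec)\) is total, we may assume that \(a_0\mathrel{i(\prec)}a_1\), that is, \(a_0\in k_1(Z)\). Let
\[W=\{B\in P(Z)\cap M_1: a_0\in k_1(B)\}.\]
This set is in \(M_1\) because \(k_1\) is definable over \(M_1\). Finally, \(a_0\in i(X)\) if and only if \(a_0\in k_1(j_1(X)\cap Z)\).
\end{proof}
\end{lma}

For normal ultrafilters on \(\kappa\) and the usual order of \(\kappa\), we have \(Z=\kappa\) and \(j_1(X)\cap Z=X\), so \(U_0=W\in M_1\). This is Goldberg's proof that the Mitchell order is linear on normal ultrafilters. To imitate it on \(P(\lambda)\), we must choose \(\prec\) so that \(M_1\) can compute \(j_1(X)\cap Z\) from \(X\).

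\section{Small sets}
\begin{defn}
Given \(j:V\to M\), a point of \(M\) is {\it \(\lambda\)-small} if it belongs to \(j(y)\) for some set \(y\) with \(|y|<\lambda\).
\end{defn}

\begin{defn}
A relation on \(P(\lambda)\) is {\it narrow} if it is total and, for every \(j:V\to M\) with \(j[\lambda]\in M\), each predecessor of \(j[\lambda]\) is a \(\lambda\)-small subset of \(\sup j[\lambda]\).
\end{defn}

The next lemma explains these definitions.

\begin{lma}\label{compute}
Suppose \(2^{<\lambda}=\lambda\) and \(j:V\to M\), where \(M\) is closed under \(\lambda\)-sequences. Let \(Z\in M\) be a family of \(\lambda\)-small subsets of \(\lambda_*=\sup j[\lambda]\). Then the function \(X\mapsto j(X)\cap Z\) on \(P(P(\lambda))\cap M\) belongs to \(M\).
\begin{proof}
Since \(|H_\lambda|=2^{<\lambda}=\lambda\), the map \(e=j\restriction H_\lambda\) is in \(M\). So is the set \(Q\) of pairs \((f,a)\) such that \(f:\nu\to P(\lambda)\) and \(a<j(\nu)\) for some \(\nu<\lambda\). For \(p=(f,a)\) in \(Q\), write \(v(p)=j(f)(a)\). By smallness, every member of \(Z\) has this form.

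The function \(v\) need not be in \(M\). However, for \(p=(f,a)\) and \(q=(g,b)\) in \(Q\) and \(X\subseteq P(\lambda)\), elementarity gives
\begin{gather}
v(p)\cap\lambda_*=\bigcup_{\alpha<\lambda}e(f_\alpha)(a),\quad\text{where }f_\alpha(\xi)=f(\xi)\cap\alpha,\label{one}\\
v(p)\subseteq v(q)\iff (a,b)\in e(\{(\xi,\eta):f(\xi)\subseteq g(\eta)\}),\label{two}\\
v(p)\in j(X)\iff a\in e(f^{-1}[X]).\label{three}
\end{gather}
For \(X\in M\), all three right-hand sides can be evaluated in \(M\).

Let \(\tau\in Z\). Among the sets \(v(q)\) with \(v(q)\cap\lambda_*=\tau\), there is a least one under inclusion, namely \(\tau\) itself. By (\ref{one}) and (\ref{two}), it follows that the relation \(\{(\tau,p)\in Z\times Q: v(p)=\tau\}\) is in \(M\). Using this relation and (\ref{three}), \(M\) defines \(j(X)\cap Z\) uniformly from \(X\).
\end{proof}
\end{lma}

For \(Y\in U\), we write \(U\restriction Y\) for the ultrafilter \(U\cap P(Y)\) on \(Y\). It is Rudin-Keisler equivalent to \(U\).

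\begin{prp}[Ultrapower Axiom]\label{comparable}
Suppose \(2^{<\lambda}=\lambda\) and \(P(\lambda)\) carries a narrow relation. Let \(\mathcal U_0\) and \(\mathcal U_1\) be distinct normal fine ultrafilters on \(P(\lambda)\). After possibly exchanging them, the following hold for \(M=\Ult(V,\mathcal U_1)\).
\begin{enumerate}[(1)]
\item If \(Y\in\mathcal U_0\) and \(P(Y)\subseteq M\), then \(\mathcal U_0\restriction Y\in M\).
\item There is such a set \(Y\). Hence \(\mathcal U_0\imo\mathcal U_1\).
\end{enumerate}
\begin{proof}
Apply Lemma \ref{compare} to the narrow relation, obtaining \(j=j_1\), \(Z\) and \(W\). By Lemma \ref{compute}, the set
\[\mathcal U_0\cap M=\{X\in P(P(\lambda))\cap M: j(X)\cap Z\in W\}\]
belongs to \(M\). This proves (1).

For (2), let \(B\) be the set of bounded subsets of \(\lambda\). Since \(|B|=\lambda\), we have \(j\restriction B\in M\), and so \(P(B)\subseteq M\). If \(\sup j[\lambda]<j(\lambda)\), then \(Z\subseteq j(B)\), so \(B\in\mathcal U_0\) and we take \(Y=B\). Otherwise \(j(x)=\bigcup_{\alpha<\lambda}j(x\cap\alpha)\) for all \(x\subseteq\lambda\). Then \(j\restriction P(\lambda)\in M\), and we take \(Y=P(\lambda)\).
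\end{proof}
\end{prp}

\section{Solovay's Lemma and Pressing Down}
We now construct narrow relations, working in ZFC. The first lemma is the familiar fact behind Solovay's lemma. We will use it a second time in the singular case.

\begin{lma}\label{transfer}
Suppose \(\delta\) is regular and uncountable, \(j:V\to M\), and \(j[\delta]\in M\). Let \(\theta=\sup j[\delta]\), and let \(T\in M\) be a subset of \(\theta\) whose elements have cofinality \(\omega\) in \(M\). Then \(\cf^M(\theta)=\delta\), and \(T\) is stationary in \(\theta\) in \(M\) if and only if \(j^{-1}[T]\) is stationary in \(\delta\).
\begin{proof}
The map \(c(\xi)=\sup\{j(\eta)+1:\eta<\xi\}\) is an increasing, continuous, cofinal map from \(\delta\) to \(\theta\), and it lies in \(M\). So in \(M\), \(T\) is stationary if and only if \(c^{-1}[T]\) is. Stationarity in \(\delta\) is absolute because \(P(\delta)\subseteq M\). If either \(c(\xi)\) or \(j(\xi)\) is in \(T\), then \(\cf(\xi)=\omega\), and so \(c(\xi)=j(\xi)\). Thus \(c^{-1}[T]=j^{-1}[T]\).
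\end{proof}
\end{lma}

\begin{cor}[Solovay's Lemma]\label{solovay}
For each regular uncountable \(\delta\), there is a function \(s\) on \(\delta+1\) such that \(s(\beta)\subseteq\beta\) for all \(\beta\), and \(j(s)(\sup j[\delta])=j[\delta]\) for every \(j:V\to M\) with \(j[\delta]\in M\).
\begin{proof}
Partition the ordinals of cofinality \(\omega\) below \(\delta\) into stationary sets \(\langle S_\alpha:\alpha<\delta\rangle\). If \(\cf(\beta)>\omega\), let
\[s(\beta)=\{\alpha<\beta:S_\alpha\cap\beta\text{ is stationary in }\beta\},\]
and otherwise let \(s(\beta)=\emptyset\). Let \(\langle T_\alpha:\alpha<j(\delta)\rangle\) be the image of the partition under \(j\). Then \(j^{-1}[T_{j(\alpha)}]=S_\alpha\), while \(j^{-1}[T_\alpha]\) is empty for \(\alpha\notin j[\delta]\). Now apply Lemma \ref{transfer} to the sets \(T_\alpha\cap\sup j[\delta]\).
\end{proof}
\end{cor}

\begin{lma}\label{basic}
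If \(\mu\) is an uncountable cardinal that is regular or has cofinality \(\omega\), then \(P(\mu)\) carries a narrow relation.
\begin{proof}
Let \(\delta=\mu\) if \(\mu\) is regular, and \(\delta=\mu^+\) otherwise. Take \(s\) from Corollary \ref{solovay}, and put \(t(\beta)=s(\beta)\cap\mu\) for \(\beta\leq\delta\). Wellorder \(P(\mu)\) by listing the values of \(t\) in order of first appearance, followed by all remaining sets.

Suppose \(j:V\to M\) and \(j[\mu]\in M\). Then \(j[\delta]\in M\). Indeed, if \(\cf(\mu)=\omega\), K\"onig's theorem gives an injection \(h:\mu^+\to{}^\omega\mu\). The \(\omega\)-sequences from \(j[\mu]\) are exactly the sets \(j(x)\) for \(x\in{}^\omega\mu\), so
\[j[\mu^+]=\{\beta<j(\mu^+):\textnormal{ran}(j(h)(\beta))\subseteq j[\mu]\}\in M.\]

Let \(\theta=\sup j[\delta]\). Since \(j[\mu]=j(t)(\theta)\), any predecessor \(\tau\) of \(j[\mu]\) equals \(j(t)(\beta)\) for some \(\beta<\theta\). In particular, \(\tau\subseteq\theta\cap j(\mu)=\sup j[\mu]\). Choose \(\alpha<\delta\) with \(\beta<j(\alpha)\). In either case, \(\alpha\) is a union of countably many sets of size less than \(\mu\). Since \(j\) preserves countable unions, \(\beta\in j(x)\) for one of these sets \(x\). Then \(\tau\in j(t[x])\), so \(\tau\) is \(\mu\)-small.
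\end{proof}
\end{lma}

The remaining case is the one for which the earlier proofs need scales.

\begin{thm}\label{singular}
If \(\lambda\) is a singular strong limit cardinal of uncountable cofinality, then \(P(\lambda)\) carries a narrow relation.
\begin{proof}
Let \(\iota=\cf(\lambda)\), and fix a continuous increasing sequence of uncountable cardinals \(\langle\mu_\xi:\xi\leq\iota\rangle\) with \(\mu_\iota=\lambda\). For each \(\xi<\iota\) of cofinality \(\omega\), Lemma \ref{basic} gives a narrow relation \(\prec_\xi\) on \(P(\mu_\xi)\). The {\it height} of a set \(\sigma\subseteq\lambda\) is the least \(\eta\) such that \(\sigma\subseteq\mu_\eta\).

For sets of different heights, let \(\tau\prec\sigma\) if \(\tau\) has the smaller height. For distinct sets of the same height \(\eta\), let \(\tau\prec\sigma\) if either \(\cf(\eta)\leq\omega\) or
\[D(\tau,\sigma)=\{\xi<\eta:\cf(\xi)=\omega\text{ and }\tau\cap\mu_\xi\prec_\xi\sigma\cap\mu_\xi\}\]
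is stationary in \(\eta\). This relation is total. For if \(\sigma\) and \(\tau\) are distinct sets of height \(\eta\) and \(\cf(\eta)>\omega\), then \(D(\tau,\sigma)\cup D(\sigma,\tau)\) contains every sufficiently large \(\xi<\eta\) of cofinality \(\omega\), so one of the two sets is stationary.

Suppose \(j:V\to M\), \(j[\lambda]\in M\), and \(\tau\) is a predecessor of \(j[\lambda]\). Let \(\iota_*=\sup j[\iota]\). By continuity, term \(\iota_*\) of \(j(\langle\mu_\xi:\xi\leq\iota\rangle)\) is \(\sup j[\lambda]\). Thus in \(M\), \(j[\lambda]\) has height \(\iota_*\), and \(\tau\subseteq\sup j[\lambda]\). If \(\tau\) has height less than \(\iota_*\), then \(\tau\in j(P(\mu_\xi))\) for some \(\xi<\iota\). Since \(2^{\mu_\xi}<\lambda\), \(\tau\) is \(\lambda\)-small.

Assume then that \(\tau\) has height \(\iota_*\). By Lemma \ref{transfer}, \(\iota_*\) has uncountable cofinality in \(M\), so \(T=j(D)(\tau,j[\lambda])\) is stationary in \(\iota_*\) there. By the same lemma, \(S=j^{-1}[T]\) is stationary in \(\iota\). For \(\xi\in S\),
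\[\tau\cap j(\mu_\xi)\mathrel{j(\prec_\xi)}j[\mu_\xi].\]
Since \(\prec_\xi\) is narrow, there is a set \(y_\xi\) with \(\tau\cap j(\mu_\xi)\in j(y_\xi)\) and \(|y_\xi|<\mu_\xi\). Each \(\xi\in S\) is a limit ordinal, so \(|y_\xi|\leq\mu_\zeta\) for some \(\zeta<\xi\). By Fodor's lemma, a single \(\zeta\) works for all \(\xi\) in an unbounded set \(S'\subseteq S\). Hence \(y=\bigcup_{\xi\in S'}y_\xi\) has size at most \(\iota\cdot\mu_\zeta<\lambda\).

The set \(z=\{x\in j(y):x\subseteq\tau\}\) belongs to \(M\), and it contains \(\tau\cap j(\mu_\xi)\) for every \(\xi\in S'\). Therefore
\[\tau=\bigcup z\in j\Big(\Big\{\bigcup w:w\subseteq y\Big\}\Big).\]
Since \(2^{|y|}<\lambda\), \(\tau\) is \(\lambda\)-small.
\end{proof}
\end{thm}

\section{The Mitchell order}
It remains to check wellfoundedness, which follows by the usual counting argument. We use Kunen's theorem \cite{Kunen} in the following form. If \(j:V\to M\) has critical point \(\kappa_0\) and \(\kappa_{n+1}=j(\kappa_n)\), then \(M\) is not closed under sequences of length \(\sup_{n<\omega}\kappa_n\).

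\begin{lma}\label{rank}
Let \(\mathcal U_0\) and \(\mathcal U_1\) be nonprincipal normal fine ultrafilters on \(P(\lambda)\). If \(\mathcal U_0\imo\mathcal U_1\), then \(j_{\mathcal U_0}(\lambda)<j_{\mathcal U_1}(\lambda)\).
\begin{proof}
Let \(j:V\to M\) be the ultrapower by \(\mathcal U_1\). By Kunen's theorem, \(\kappa_n\leq\lambda<\kappa_{n+1}\) for some \(n\). As \(M\) is closed under \(\lambda\)-sequences, induction shows that \(\kappa_0,\dots,\kappa_n\) are inaccessible. So \(\rho=\kappa_{n+1}\) is inaccessible in \(M\), and \(\lambda<\rho\leq j(\lambda)\).

Take \(U\in M\) Rudin-Keisler equivalent to \(\mathcal U_0\), say on the set \(Y\). Every subset of \(Y\) is in \(M\), because it or its complement is in \(U\). We may thus shrink \(Y\) so that \(|Y|\leq 2^\lambda\), and then use a bijection in \(M\) to assume that \(Y\) is a cardinal \(\gamma\) of \(M\). Since \(P(\gamma)\subseteq M\), \(\gamma\) is a true cardinal, and so \(\gamma\leq 2^\lambda\leq(2^\lambda)^M<\rho\).

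Every function from \(\gamma\) to \(\lambda\) is coded by a subset of \(\max\{\gamma,\lambda\}\), and hence lies in \(M\). So \(M\) correctly computes the order type of \({}^\gamma\lambda/U\), which is \(j_{\mathcal U_0}(\lambda)\). Since \(\rho\) is inaccessible in \(M\), this ordinal is less than \(\rho\).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{main}]
If \(\lambda\) is singular, it is a strong limit. Otherwise \(2^\nu=\lambda\) for some \(\nu\) with \(\cf(\lambda)\leq\nu<\lambda\), contrary to K\"onig's theorem. So Lemma \ref{basic} or Theorem \ref{singular} gives a narrow relation on \(P(\lambda)\). By Proposition \ref{comparable}, any two distinct ultrafilters in question are \(\imo\)-comparable. Together with Lemma \ref{rank}, this shows that \(\mathcal U\mapsto j_{\mathcal U}(\lambda)\) is injective and that
\[\mathcal U_0\imo\mathcal U_1\iff j_{\mathcal U_0}(\lambda)<j_{\mathcal U_1}(\lambda).\]
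Hence \(\imo\) is a wellorder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{literal}]
Let \(Y\) be \(P_\kappa(\lambda)\) in case (1) and \(P_\lambda(\lambda)\) in case (2). Each ultrafilter in question generates a normal fine ultrafilter on \(P(\lambda)\), which is nonprincipal because \(\lambda\notin Y\). Its ultrapower \(j:V\to M\) satisfies \(j\restriction Y\in M\). In case (1) this holds because \(j(x)=j[x]\) for \(x\in Y\), and in case (2) because \(|Y|=\lambda\). Thus \(P(Y)\subseteq M\). As above, \(P(\lambda)\) carries a narrow relation, so Proposition \ref{comparable}(1) shows that any two distinct ultrafilters in question are \(\mo\)-comparable. Lemma \ref{rank} again shows that the order is a wellorder.
\end{proof}

\end{document}
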